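# A Short Proof that Subset Feedback Vertex Set in Chordal Graphs Can Be Solved Faster than $2^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Subset Feedback Vertex Set problem (SFVS), at most $k$ vertices must be deleted from a graph so that no cycle passes through a given set of terminals. Bai and Xiao (MFCS 2024) solved SFVS in Chordal Graphs in time $\mathcal O^*(1.8192^k)$, using an algorithm of nineteen steps. We give a short, self-contained proof of their theorem, with the better bound $\mathcal O^*(1.7549^k)$. Our algorithm consists of a crown reduction and six steps, only two of which branch. A double-counting argument replaces the low-degree cases in split graphs, and a single exchange argument replaces the structural analysis of chordal graphs.

## 1 Introduction

Feedback Vertex Set asks for at most $k$ vertices that meet all cycles of a graph. In Subset Feedback Vertex Set (SFVS) [6], only the cycles through a given set $T$ of *terminals* have to be met. SFVS is fixed-parameter tractable [5] and can be solved in time $\mathcal O^*(4^k)$ [10], where $\mathcal O^*$ suppresses polynomial factors.

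We consider SFVS in Chordal Graphs (SFVS-C) and its special case SFVS in Split Graphs (SFVS-S), which is already NP-complete [7]. Both are special cases of 3-Hitting Set, for which Tsur [13] gave an $\mathcal O^*(2.0409^k)$-time algorithm. Philip, Rajan, Saurabh and Tale [12] solved SFVS-C in time $\mathcal O^*(2^k)$. Bai and Xiao [1] then reached $\mathcal O^*(1.8192^k)$. This also gave the first algorithm faster than $2^n$ for Prize-Collecting Maximum Independent Set in hypergraphs (PCMIS).

To our knowledge, theirs is the only direct proof of a bound below $2^k$, and it is long. For split graphs it uses six steps and the Dulmage–Mendelsohn decomposition. The passage to chordal graphs takes thirteen more steps, including a list of replacement gadgets for separators of size one and two.

Recent manuscripts claim subexponential algorithms for 3-SAT. Kundu et al. [11] discuss these claims and show that any such algorithm gives time $\mathcal O^*(2^{o(k)})$ for 3-Hitting Set, and hence for SFVS-C. That would asymptotically beat every bound above, and ours too, but it rests on a refutation of the Exponential Time Hypothesis. Nothing in this paper depends on it.

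**Contributions and Techniques.**

1. We solve SFVS-C deterministically in time $\mathcal O^*(1.7549^k)$, in the generalized form with marked edges used in [1]. This implies the main theorem of [1].
2. For split graphs we need one branching rule. When it does not apply, double counting shows that deleting all terminals is optimal (Lemma 5). This removes the special treatment of low-degree vertices and improves the branching vector from $(1,4/3)$ to $(1,3/2)$.
3. We reprove the reduction of [1] from chordal graphs to split graphs with one dichotomy. A terminal in a suitable separator either gives a $(1,2)$-branching or can be cut off from one side of the separator. No preprocessing of the chordal graph is needed, and the size of the separator plays no role.

Several ingredients are due to Bai and Xiao [1]:

- the hiding operation;
- a measure of the form $k-\gamma|A|$, where they take $\gamma=2/3$ and we take $\gamma=1/2$;
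- the expansion property (1), which we obtain by a crown reduction in the sense of Chor, Fellows and Juedes [4];
- the plan of calling the split algorithm below a lowest separator that contains a terminal.

The two branches of our Step 5 also appear in their last step, where they handle one residual configuration. We use none of their lemmas.

## 2 Preliminaries

### 2.1 Chordal Graphs and Split Graphs

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=N(X)\cup X$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

A graph is *chordal* if it has no chordless cycle of length at least four. It is *split* if its vertices can be partitioned into a clique and an independent set. Split graphs are chordal. A vertex $v$ is *simplicial* if $N[v]$ is a clique, or equivalently if $v$ lies in exactly one maximal clique.

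We use two classical facts.

- Every chordal graph has a *clique tree*: a tree on its maximal cliques in which the cliques containing any given vertex form a subtree. One can be found in polynomial time [2, 3, 8]. If the graph is disconnected, adjacent cliques may be disjoint.
- A minimum vertex cover of a bipartite graph can be found in polynomial time, by König's theorem and maximum matching [9].

### 2.2 Subset Feedback Vertex Set in Split and Chordal Graphs

> **SFVS-C**
>
> **Input:** A chordal graph $G=(V,E)$, terminals $T\subseteq V$, marked edges $M\subseteq E$, and an integer $k\le n$.
>
> **Output:** Whether there is a *solution*, that is, a set $S$ of at most $k$ vertices such that $G-S$ has no marked edge and no cycle through a terminal.

The usual problem is the case $M=\varnothing$, and SFVS-S is the restriction to split graphs. We write $N_M(v)$ for the set of vertices joined to $v$ by a marked edge. An *obstruction* is the vertex set of a marked edge or of a triangle containing a terminal. Every obstruction is a clique.

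**Lemma 1** ([12]). *A set of at most $k$ vertices is a solution if and only if it meets every obstruction.*

*Proof.* A chord splits a cycle through a terminal $t$ into two shorter cycles, at least one of which contains $t$. So a shortest cycle through $t$ in $G-S$ is a triangle. ∎

In particular, a solution that avoids a terminal of a clique avoids at most one other vertex of that clique.

### 2.3 Branching Algorithms

A step is *safe* if its input is a Yes-instance exactly when one of its outputs is. A two-way branching has *branching vector* $(a,b)$ for a measure $\mu$ if its branches lower $\mu$ by at least $a$ and $b$. Suppose that no step raises $\mu$, and that all branchings have this vector and occur at $\mu\ge0$. If $x>1$ and $x^{-a}+x^{-b}\le1$, then by induction the search tree has $\mathcal O(1+x^{\mu})$ leaves.

## 3 Basic Instances and the Crown Reduction

An instance is *basic* if $T$ is independent, $K=V\setminus T$ is a clique, and every marked edge has an end in $T$. Basic instances are instances of SFVS-S.

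In Sections 3 and 4 all instances are basic, and a terminal that lies in no obstruction is *discarded* at once, leaving $k$ unchanged. Thus no terminal is isolated, and a terminal with an unmarked edge has at least two neighbours.

A set $I\subseteq K$ *forces* a terminal $t$ if $t$ has at least two neighbours in $I$ or a marked edge to $I$. If $I$ is the set of undeleted non-terminals, then the terminals that must be deleted are exactly the forced ones. So the task is to decide whether $\min_{I\subseteq K}c(I)\le k$, where
$$c(I)=|K\setminus I|+|\{t\in T: I\text{ forces }t\}|.$$

We use two operations, both of which keep the instance basic.

- **Deleting** $D\subseteq K$: remove $D$ and decrease $k$ by $|D|$.
- **Hiding** $v\in K$: remove the terminals in $N_M(v)$ and decrease $k$ by their number, mark all edges at the other terminals adjacent to $v$, and remove $v$.

Deleting $D$ gives a Yes-instance exactly when some $I$ disjoint from $D$ has $c(I)\le k$. Hiding $v$ gives a Yes-instance exactly when some $I\ni v$ has $c(I)\le k$. Indeed, such an $I$ forces all of $N_M(v)$, and it forces another terminal adjacent to $v$ exactly when it contains a second neighbour of that terminal.

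A terminal is *full* if all its edges are marked. Let $A$ be the set of full terminals. The instance is *reduced* if
$$|N(X)|\ge|X|+1\qquad\text{for every non-empty }X\subseteq A.\tag{1}$$

**Reduction Rule (Crown Reduction).** If the instance is not reduced, take a non-empty $X\subseteq A$ that minimizes $|N(X)|-|X|$, and delete $N(X)$.

**Lemma 2.** *The Crown Reduction is safe and can be applied exhaustively in polynomial time.*

*Proof.* Let $I\subseteq K$, and let $Y$ be the set of terminals in $X$ that $I$ does not force. They are full, so $N(Y)\cap I=\varnothing$. Hence
$$|I\cap N(X)|\le|N(X)|-|N(Y)|\le|X|-|Y|.$$
The second inequality follows from the choice of $X$ if $Y\neq\varnothing$, and from $|N(X)|\le|X|$ otherwise. Passing from $I$ to $I\setminus N(X)$ deletes $|I\cap N(X)|$ more non-terminals and saves at least $|X|-|Y|$ terminals. So some minimizer of $c$ avoids $N(X)$.

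To find $X$, try each $t\in A$. Minimizing $|A\setminus X|+|N(X)|$ over all $X\ni t$ amounts to finding a smallest vertex cover containing $N(t)$ in the bipartite graph of edges between $A$ and $K$. Each application of the rule removes a vertex. ∎

**Lemma 3.** *In a reduced instance, $c(I)\ge|A|$ for every $I\subseteq K$.*

*Proof.* Let $Y$ be the set of full terminals that $I$ does not force. Then $N(Y)\subseteq K\setminus I$, so (1) gives $c(I)\ge|N(Y)|+|A\setminus Y|\ge|A|$. ∎

## 4 An Algorithm for SFVS in Split Graphs

This section solves basic instances. All other split instances are covered by Section 5.

### 4.1 The Measure and Its Properties

The measure of a reduced instance is
$$\mu=k-\tfrac12|A|.$$
One estimate covers both operations.

**Lemma 4.** *In a reduced instance, delete or hide a non-terminal $v$, and then apply the Crown Reduction exhaustively. Let $D$ be the set of all non-terminals deleted in this process, where a hidden vertex does not count as deleted. If $v$ is hidden, let $R$ consist of $N_M(v)$ and those terminal neighbours of $v$ that are still present at the end. Otherwise let $R=\varnothing$. Then $\mu$ decreases by at least*
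$$\min\{|D|,\tfrac32\}+\tfrac12|R|.$$

*Proof.* A terminal in $R\cap N_M(v)$ lowers $k$ by one and $|A|$ by at most one. Any other terminal in $R$ was not full and has become full. So each terminal in $R$ lowers $\mu$ by at least $\frac12$.

A full terminal stays full as long as it is present. Hence a terminal outside $R$ raises $\mu$ only if it was initially full and has been discarded. Let $X$ be the set of these terminals. Then $\mu$ decreases by at least $|D|-\frac12|X|+\frac12|R|$, which suffices if $X=\varnothing$.

The terminals in $X$ have lost all their neighbours. If $v$ was hidden, none of them was adjacent to $v$, since they lie outside $R$. So $N(X)\subseteq D$ in the initial instance. If $X\ne\varnothing$, then (1) gives $|D|-\frac12|X|\ge1+\frac12|X|\ge\frac32$. ∎

### 4.2 An Algorithm for Basic Instances

A *pivot* is a non-terminal that has at least three terminal neighbours, or has an unmarked edge to a terminal of degree two.

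**Lemma 5.** *If a reduced instance has no pivot, then $\min_I c(I)=|T|$.*

*Proof.* Every terminal has degree at least two, since a terminal of degree one would be full and violate (1). Fix $I\subseteq K$ and a terminal $t$ that $I$ does not force. If $t$ has degree at least three, at most one of its neighbours lies in $I$. If $t$ has degree two, both its edges are marked because there is no pivot, so neither neighbour lies in $I$. In both cases $t$ has at least two neighbours in $K\setminus I$.

Each vertex of $K\setminus I$ has at most two terminal neighbours. So at most $|K\setminus I|$ terminals are not forced, which means $c(I)\ge|T|$. Finally, $c(K)\le|T|$. ∎

The algorithm applies the Crown Reduction exhaustively at the start and after every operation. On a reduced instance it executes the first applicable step.

**Step 1.** If $k<|A|$, return No. Otherwise, if there is no pivot, return Yes if $|T|\le k$ and No if $|T|>k$.

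Step 1 is correct by Lemmas 3 and 5. For the other two steps, fix any pivot $v$.

**Step 2.** If $N_M(v)=\varnothing$ and there is a non-terminal $w$ such that every terminal adjacent to $v$ has neighbourhood $\{v,w\}$, hide $v$.

**Step 3.** Branch by either deleting $v$ or hiding $v$.

**Lemma 6.** *Steps 2 and 3 are safe. Step 2 does not raise $\mu$, and Step 3 has branching vector $(1,\frac32)$.*

*Proof.* Step 3 is clearly safe. In Step 2, suppose $v\notin I$. The set $(I-w)+v$ is at least as large as $I$. It forces no terminal adjacent to $v$, and any other terminal it forces is also forced by $I$. So some minimizer of $c$ contains $v$.

By Lemma 4, no operation raises $\mu$, and deleting $v$ lowers it by at least $1$. Now suppose that $v$ is hidden in Step 3, and take $D$ and $R$ from Lemma 4. A terminal neighbour $t\notin R$ of $v$ had an unmarked edge to $v$, became full, and was later discarded. So $\varnothing\neq N(t)-v\subseteq D$. We check that the bound in Lemma 4 is at least $\frac32$.

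- If $|D|\ge2$, this is immediate.
- If $D=\{w\}$, then $R\ne\varnothing$, since otherwise Step 2 would apply.
- If $D=\varnothing$, then $R$ contains all terminal neighbours of $v$. Moreover, $v$ had no unmarked edge to a terminal of degree two, as hiding $v$ would have made that terminal violate (1) and triggered a deletion. Since $v$ is a pivot, $|R|\ge3$. ∎

**Lemma 7.** *Basic instances can be solved in time $\mathcal O^*(1.7549^k)$.*

*Proof.* Initially $\mu\le k$, and Step 1 ensures $\mu\ge0$ whenever we branch. Each operation removes a vertex, so the recursion has depth at most $n$. Finally, $x=1.7549$ satisfies $x^{-1}+x^{-3/2}<1$. ∎

## 5 An Algorithm for SFVS in Chordal Graphs

Fix $\alpha>1$ such that basic instances can be solved in time $\mathcal O^*(\alpha^k)$. In this section the measure is $k$.

For disjoint sets $Z,J\subseteq V$, let $s_Z(J)$ be the least size of a set $Y\subseteq Z$ that meets every obstruction contained in $Z\cup J$. If there is no such $Y$ of size at most $k$, put $s_Z(J)=k+1$. Thus $s_Z(J)$ is the price paid inside $Z$ when $J$ is kept and all other vertices outside $Z$ are removed.

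### 5.1 Part I: Simplicial Terminals

**Lemma 8.** *If every terminal in $Z$ is simplicial in $G$, then $s_Z(J)$ can be computed in time $\mathcal O^*(\alpha^k)$.*

*Proof.* If $J$ contains an obstruction, the value is $k+1$. Assume it does not, and put $K=Z\setminus T$.

Let $C$ be a component of $G[Z\cap T]$. Adjacent simplicial vertices have the same closed neighbourhood, so $N[C]$ is a clique. For $I\subseteq K$, let $f_C(I)$ be the least number of vertices that must be removed from $C$ so that no remaining vertex of $C$ lies in an obstruction within what is left of $C\cup I\cup J$. The function $f_C$ is non-decreasing, depends only on $I\cap N(C)$, and equals $|C|$ when $|I\cap N(C)|\ge2$. It can be evaluated in polynomial time, since at most two vertices of $C$ can remain.

An obstruction is a clique, so it meets at most one component $C$. Hence the least size of a set $Y\subseteq Z$ meeting every obstruction in $Z\cup J$ is the minimum over $I\subseteq K$ of
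$$|K\setminus I|+\sum_C f_C(I)+|\{\text{obstructions contained in }I\cup J\}|.\tag{2}$$
Indeed, given $Y$, the value of (2) at $I=K\setminus Y$ is at most $|Y|$. Given $I$, we form $Y$ from $K\setminus I$, an optimal choice in each $C$, and one vertex of $I$ from each obstruction contained in $I\cup J$.

We express (2) by a basic instance. Make $K$ a clique and add the following terminals.

- For each $C$ and each integer $j$ with $f_C(\varnothing)<j\le|C|$, add a terminal adjacent to $N(C)\cap K$, and mark its edge to $v$ if $f_C(\{v\})\ge j$. By the properties of $f_C$, a set $I$ forces this terminal exactly when $f_C(I)\ge j$.
- For each obstruction $O\subseteq K\cup J$ of $G$, the set $O\cap K$ has one or two vertices. Add a terminal adjacent to $O\cap K$, and mark its edge if it has only one. A set $I$ forces this terminal exactly when $O\subseteq I\cup J$.

Now (2) equals $c(I)+\sum_C f_C(\varnothing)$. Solving the basic instance with parameters $0,\dots,k$ therefore determines $s_Z(J)$. ∎

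**Step 4.** If $k<0$, return No. Otherwise, if every terminal is simplicial, return Yes if $s_V(\varnothing)\le k$ and No if not.

### 5.2 Part II: Terminals in Separators

Suppose that Step 4 does not apply, and root a clique tree of $G$. Some terminal lies in two maximal cliques, and hence in two adjacent ones. Choose a deepest clique $Q_1$ that shares a terminal $t$ with its parent $Q_2$. Put $Q=Q_1\cap Q_2$, and pick $u_1\in Q_1\setminus Q_2$ and $u_2\in Q_2\setminus Q_1$.

Let $Z$ be the set of vertices that occur only in the subtree rooted at $Q_1$. The clique tree property gives $u_1\in Z$, $Z\cap Q=\varnothing$ and $N(Z)\subseteq Q$. By the choice of $Q_1$, every terminal in $Z$ is simplicial. Write $s=s_Z$.

Every obstruction that meets $Z$ lies in $Z\cup Q$. This gives the following exchange property.

> **(E)** Suppose that $S$ meets every obstruction disjoint from $Z$, and that $s(Q\setminus S)\le k$. Then $S\cap Z$ can be replaced by $s(Q\setminus S)$ vertices of $Z$ so that the resulting set meets every obstruction.

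Call a set $J\subseteq Q-t$ with $|J|\le1$ *costly* if $s(J+t)>s(J)$. We find all costly sets by $\mathcal O(n)$ applications of Lemma 8.

**Lemma 9.** *Every Yes-instance has a solution $S$ such that either $t\in S$, or $Q\setminus S=J+t$ where $|J|\le1$ and $J$ is not costly.*

*Proof.* Let $S$ be a solution with $t\notin S$. Since $Q$ is a clique, $Q\setminus S=J+t$ for some $J\subseteq Q-t$ with $|J|\le1$. If $J$ is costly, then $s(J)<s(J+t)\le|S\cap Z|\le k$. Applying (E) to $S+t$ saves at least one vertex in $Z$, and so gives a solution containing $t$. ∎

**Step 5.** If $\varnothing$ is costly, branch by either

- removing $t$ and decreasing $k$ by $1$; or
- removing $u_1$ and $u_2$ and decreasing $k$ by $2$.

**Lemma 10.** *Step 5 is safe.*

*Proof.* A solution of either branch extends to a solution of the input by adding the removed vertices. Conversely, take $S$ from Lemma 9 and suppose $t\notin S$. Since $\varnothing$ is costly, $J=\{v\}$ for some vertex $v$. The triangles $tvu_1$ and $tvu_2$ then show that $u_1,u_2\in S$. ∎

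**Step 6.** If $\varnothing$ is not costly, remove all edges between $t$ and $Z$, marked or not. Then mark the edge $tv$ for every $v$ such that $\{v\}$ is costly.

**Lemma 11.** *Step 6 is safe and keeps the graph chordal.*

*Proof.* The new graph consists of the chordal graphs $G-Z$ and $G[Z\cup Q]-t$, glued along the clique $Q-t$. A cycle contained in neither part has two non-consecutive vertices in $Q-t$, and hence a chord. So the new graph is chordal.

The only new obstructions are the newly marked edges, and the solution from Lemma 9 meets all of them. So a Yes-instance remains one.

Conversely, let $S$ be a solution of the new instance. It meets every old obstruction, except possibly those containing both $t$ and a vertex of $Z$. If $t\in S$, we are done. Otherwise, since $Q$ is still a clique, $Q\setminus S=J+t$ for some $J\subseteq Q-t$ with $|J|\le1$. The set $J$ is not costly, by the condition of the step and the new marks. The old obstructions contained in $Z\cup J$ avoid $t$, so $S\cap Z$ meets them all. Therefore
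$$s(J+t)\le s(J)\le|S\cap Z|\le k,$$
and (E) turns $S$ into a solution of the old instance. ∎

**Theorem 12.** *Let $\alpha>1$. If SFVS-S can be solved in time $\mathcal O^*(\alpha^k)$, even just on basic instances, then SFVS-C can be solved in time $\mathcal O^*(\alpha^k+1.6181^k)$.*

*Proof.* Apply Steps 4–6 recursively. One of them always applies, and they are correct by Lemmas 8, 10 and 11. Step 6 removes the edge $tu_1$, adds no edge and leaves $k$ unchanged, so it runs at most $m$ times in a row. Hence, for some polynomial $q$, the running time satisfies
$$\tau(k)\le\tau(k-1)+\tau(k-2)+\alpha^kq(n).$$
Let $\beta=\max\{\alpha,1.6181\}$. Since $\beta^{-1}+\beta^{-2}\le1$, induction gives $\tau(k)=\mathcal O((k+1)\beta^kq(n))$. ∎

Lemma 7 and Theorem 12 give the main result.

**Corollary 13.** *SFVS-C, and hence SFVS-S, can be solved deterministically in time $\mathcal O^*(1.7549^k)$. In particular, both can be solved in time $\mathcal O^*(1.8192^k)$.*

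## 6 Prize-Collecting Maximum Independent Set in Hypergraphs

In PCMIS we are given a hypergraph $H$ on $n$ vertices and an integer $p\ge0$. The *prize* of $I\subseteq V(H)$ is $|I|$ minus the number of hyperedges with at least two vertices in $I$. The question is whether some set has prize at least $p$.

**Corollary 14.** *PCMIS can be solved in time $\mathcal O^*(1.7549^{n})$.*

*Proof.* We use the reduction of [1]. Take $K=V(H)$ as a clique, add for each hyperedge a terminal adjacent to its vertices, and mark no edges. The prize of $I$ is then $n-c(I)$. Apply Lemma 7 with $k=n-p$. ∎

## 7 Conclusion

We proved the theorem of Bai and Xiao, with a smaller base, using one branching rule for split graphs and one for chordal graphs. The only outside tools are clique trees and bipartite matching. The bottleneck is Step 3. By Theorem 12, any faster algorithm for basic instances carries over to all chordal graphs, down to the base $1.6181$. We leave open whether a comparably simple algorithm attains that base.

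## References

1. T. Bai and M. Xiao. Breaking the barrier $2^k$ for subset feedback vertex set in chordal graphs. In *MFCS 2024*, LIPIcs 306, 15:1–15:18. Full version: arXiv:2212.04726.
2. J. R. S. Blair and B. Peyton. An introduction to chordal graphs and clique trees. In *Graph Theory and Sparse Matrix Computation*, 1–29. Springer, 1993.
3. P. Buneman. A characterisation of rigid circuit graphs. *Discrete Mathematics*, 9(3):205–212, 1974.
4. B. Chor, M. Fellows and D. Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. In *WG 2004*, LNCS 3353, 257–269.
5. M. Cygan, M. Pilipczuk, M. Pilipczuk and J. O. Wojtaszczyk. Subset feedback vertex set is fixed-parameter tractable. *SIAM Journal on Discrete Mathematics*, 27(1):290–309, 2013.
6. G. Even, J. Naor and L. Zosin. An 8-approximation algorithm for the subset feedback vertex set problem. *SIAM Journal on Computing*, 30(4):1231–1252, 2000.
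7. F. V. Fomin, P. Heggernes, D. Kratsch, C. Papadopoulos and Y. Villanger. Enumerating minimal subset feedback vertex sets. *Algorithmica*, 69(1):216–231, 2014.
8. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *Journal of Combinatorial Theory, Series B*, 16(1):47–56, 1974.
9. J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. *SIAM Journal on Computing*, 2(4):225–231, 1973.
10. Y. Iwata, M. Wahlström and Y. Yoshida. Half-integrality, LP-branching, and FPT algorithms. *SIAM Journal on Computing*, 45(4):1377–1411, 2016.
11. M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
12. G. Philip, V. Rajan, S. Saurabh and P. Tale. Subset feedback vertex set in chordal and split graphs. *Algorithmica*, 81(9):3586–3629, 2019.
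13. D. Tsur. Faster parameterized algorithm for 3-Hitting Set. arXiv:2501.06452, 2025.
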